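# Harmonic 3-forms on compact homogeneous spaces without alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be compact semisimple and $K$ closed and connected. We give a closed formula for the harmonic representative of every class in $H^3(G/K)$, for every naturally reductive metric. For a second class of invariant metrics, which on many spaces contains all of them, we reduce the problem to explicit linear equations. Lauret and Will studied the harmonicity of certain canonical forms for diagonal metrics on aligned spaces, under a hypothesis on the isotropy representation. We remove these three restrictions, correct their criterion for non-normal metrics, and answer a question of theirs.

## 1. Introduction

Let $M=G/K$ be almost effective, with $G$ compact, connected and semisimple and $K$ closed and connected. Write $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ as a sum of simple ideals, with projections $X\mapsto X_i=\pi_iX$. Let $\kappa=\sum\kappa_i$ be minus the Killing form, and put
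$$\mathcal Q=\Big\{Q=\sum y_i\kappa_i:\ Q|_{\mathfrak k\times\mathfrak k}=0\Big\}.$$
Given a reductive decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, Lauret and Will define
$$H_Q(X,Y,Z)=Q([X,Y],Z)+\sum_{\rm cyc}Q([X,Y]_{\mathfrak k},Z),\qquad X,Y,Z\in\mathfrak p .$$
They prove that $H_Q$ is closed and that $Q\mapsto[H_Q]$ is an isomorphism $\mathcal Q\to H^3(M,\mathbb R)$ [LW1, Prop. 4.1]. They then ask when $H_Q$ is harmonic for a given invariant metric $g$.

Except in Theorem A, we take $\mathfrak p=\mathfrak k^\perp$ for a fixed bi-invariant metric $b=\sum z_i\kappa_i$. Put $\mathfrak l_i=\pi_i\mathfrak k$ and $\mathfrak l=\bigoplus\mathfrak l_i$, and let $\mathfrak p_i$ be the orthogonal complement of $\mathfrak l_i$ in $\mathfrak g_i$. Then
$$\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_s\oplus\mathfrak f,\qquad \mathfrak f=\mathfrak p\cap\mathfrak l\cong\mathfrak l/\mathfrak k. \tag{1}$$
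Call $g$ **split** if (1) is $g$-orthogonal.

### Previous results

The main theorem of [LW1] (Theorems 1.1 and 7.4) states a harmonicity criterion for $H_Q$ under three hypotheses:

1. $M$ is *aligned*: there are $c_i>0$ with $\kappa_i(X_i,Y_i)=\kappa(X,Y)/c_i$ for all $X,Y\in\mathfrak k$.
2. No $\mathfrak p_i$ shares an irreducible $K$-summand with $\mathfrak k$.
3. $g$ lies in a $(2s-1)$-parameter family of split metrics, the *diagonal* metrics (see §5).

Under the first two hypotheses, they deduce that every $H_Q$ is harmonic for the standard metric, while every non-proportional normal metric has exactly one line of harmonic forms $H_Q$. Their theorem does not give the harmonic representative when it differs from $H_Q$.

I know of no later extension. The criterion is used in [LW2], and one of its corollaries is quoted in [C, Remark 3.34]. The recent results of [FLS, CYCN] concern the coupled Bismut–Ricci equations on Lie groups.

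### New results

**Theorem A.** *Let $g$ be naturally reductive with respect to $\mathfrak g=\mathfrak k\oplus\mathfrak p$, for example normal. Choose a $g$-orthonormal basis of $\mathfrak p$ with $\kappa(e_\alpha,e_\beta)=\sigma_\alpha\delta_{\alpha\beta}$. For $Q\in\mathcal Q$, the harmonic representative of $[H_Q]$ is*
$$H_Q+d\omega_Q,\qquad \omega_Q(e_\alpha,e_\beta)=\frac{\sigma_\beta-\sigma_\alpha}{\sigma_\beta+\sigma_\alpha}\,Q(e_\alpha,e_\beta).$$
*The form $H_Q$ is itself harmonic if and only if $g$, $\kappa|_{\mathfrak p}$ and $Q|_{\mathfrak p}$ are simultaneously diagonalizable. In particular, on every $G/K$, every $H_Q$ is harmonic for the standard metric.*

The other results are as follows.

* **Theorem B** (§4) decides the harmonicity of $H_Q$ for every split metric on every $G/K$. It also gives the harmonic representative of every class when $g$ is *tame*. Tameness holds, for instance, if $g$ is a multiple of $b$ on each $\mathfrak p_i$ and arbitrary on $\mathfrak f$.
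* **Corollary C** (§5) treats diagonal metrics on all aligned spaces. It shows that the criterion of [LW1], which is correct for normal metrics, omits a term in general. We give a direct counterexample. We also show that for $s\ge3$ the diagonal metrics never exhaust the invariant metrics, answering [LW1, Remark 7.10].
* **Theorems D and E** (§6) describe metrics for which all $H_Q$ are harmonic, for toral and for trivial isotropy respectively.

For metrics that are neither naturally reductive nor split, we obtain an operator criterion (Proposition 2), but no closed formula for the harmonic representative.

## 2. A criterion for every invariant metric

This section uses only that $b$ is invariant and nondegenerate, with $\mathfrak g=\mathfrak k\oplus\mathfrak k^\perp$. It does not need $b>0$ or $K$ connected.

Let $P$ and $\Pi$ be the projections onto $\mathfrak k$ and $\mathfrak p$. Write $Q=b(q\,\cdot,\cdot)$, so that $q=y_i/z_i$ on $\mathfrak g_i$ and $PqP=0$. A star denotes the $b$-adjoint, and "symmetric" and "skew" for operators refer to $b$ unless stated otherwise. For a $g$-orthonormal basis $(e_\alpha)$ of $\mathfrak p$, define symmetric $K$-equivariant operators on $\mathfrak g$ by
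$$\gamma X=\sum_\alpha b(X,e_\alpha)e_\alpha,\qquad NX=\sum_{\alpha,\beta}b([e_\alpha,e_\beta],X)[e_\alpha,e_\beta]. \tag{2}$$
Then $g(\gamma X,Y)=b(X,Y)$ for $Y\in\mathfrak p$. So an operator $S$ on $\mathfrak p$ is $g$-self-adjoint exactly when $S\gamma$ is symmetric. Inner products of forms are sums over all ordered indices.

**Lemma 1.** *An invariant 3-form $H$ is coclosed if and only if the operator*
$$S_HZ=\sum_{\alpha,\beta}H(e_\alpha,e_\beta,Z)\,\Pi[e_\alpha,e_\beta]$$
*is $g$-self-adjoint.*

*Proof.* The codifferential of $H$ is invariant. Hence it vanishes exactly when $\langle H,d\omega\rangle=0$ for all invariant 2-forms $\omega$. Since $d\omega(X,Y,Z)=-\sum_{\rm cyc}\omega(\Pi[X,Y],Z)$, we have, as in [LW1, §6],
$$\langle H,d\omega\rangle=-3\sum_\alpha\omega(S_He_\alpha,e_\alpha). \tag{3}$$
The skew part of $g(S_H\cdot,\cdot)$ is itself an invariant 2-form, and the claim follows. ∎

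Every invariant representative of $[H_Q]$ has the form $H=H_Q+d\omega$. Here $\omega=b(\Omega\,\cdot,\cdot)$, with $\Omega$ skew, equivariant and zero on $\mathfrak k$. Put
$$A=Pq-qP+\Omega,\qquad J=q+A .$$
Then $A$ is skew and equivariant, $J\mathfrak k=0$, and on $\mathfrak p$
$$H(X,Y,Z)=b([X,Y],qZ)+\sum_{\rm cyc}b([X,Y],AZ). \tag{4}$$

**Proposition 2.** *For every invariant metric and every $Z\in\mathfrak p$,*
$$S_HZ=\Pi\Big(NJZ+2\sum_\alpha[e_\alpha,\gamma[Z,Ae_\alpha]]\Big). \tag{5}$$
*In particular, put $D=-\sum_\alpha\operatorname{ad}(e_\alpha)\operatorname{ad}(Pqe_\alpha)$. Then $H_Q$ is harmonic if and only if the operator*
$$S_{H_Q}\gamma=\Pi\big(N(1+P)q\gamma+2D\gamma^2\big) \tag{6}$$
*is symmetric.*

*Proof.* By (4),
$$H(e_\alpha,e_\beta,Z)=b([e_\alpha,e_\beta],JZ)+b(e_\beta,[Z,Ae_\alpha])-b(e_\alpha,[Z,Ae_\beta]).$$
Multiply by $\Pi[e_\alpha,e_\beta]$ and sum. The last two terms contribute equally, which gives (5). If $\Omega=0$, then $A=Pq$ on $\mathfrak p$. Since $\gamma$ commutes with $\operatorname{ad}\mathfrak k$, (6) follows. ∎

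We say that $H$ has **fibre type** if $\omega\in(\Lambda^2\mathfrak f^*)^K$, extended by zero along (1). In that case $A\mathfrak g\subset\mathfrak l$ and $A\mathfrak p_i=0$. The form $H_Q$ has fibre type.

A $K$-fixed vector $V$ satisfies $[V,X_i]=\pi_i[V,X]=0$ for $X\in\mathfrak k$, so it centralizes $\mathfrak l$. Therefore
$$[\mathfrak l,\mathfrak l]\ \text{ contains no nonzero $K$-fixed vector.} \tag{7}$$

## 3. Naturally reductive metrics

*Proof of Theorem A.* We use Kostant's theorem ([K]; see also [DZ]). It says that $\mathfrak g'=\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal whose group $G'$ is transitive on $M$. Moreover, $\mathfrak g'$ carries a nondegenerate invariant symmetric form $b$ with $b|_{\mathfrak p}=g$ and $b(\mathfrak k\cap\mathfrak g',\mathfrak p)=0$.

Replacing $G$ by $G'$ does not change $H_Q$, $Q|_{\mathfrak p}$ or $\kappa|_{\mathfrak p}$. We may therefore apply §2 with $\gamma=\Pi$.

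Let $(E_n),(E^n)$ and $(f_r),(f^r)$ be $b$-dual bases of $\mathfrak g$ and of $\mathfrak k$. Consider the Casimir operators
$$\mathcal C=-\sum\operatorname{ad}E_n\operatorname{ad}E^n,\qquad \mathcal C_{\mathfrak k}=-\sum\operatorname{ad}f_r\operatorname{ad}f^r .$$
We have $\kappa=b(\mathcal C\cdot,\cdot)$, so $\mathcal C=1/z_i$ on $\mathfrak g_i$. The operator $\mathcal C_{\mathfrak k}$ commutes with every equivariant operator $L$.

For such an $L$ and $Z\in\mathfrak g$, we have $b([Z,Le_\alpha],f_r)=b(e_\alpha,[f_r,L^*Z])$. This gives $\sum_\alpha[e_\alpha,P[Z,Le_\alpha]]=\mathcal C_{\mathfrak k}\Pi L^*Z$. Since $\sum e_\alpha\otimes e_\alpha=\sum E_n\otimes E^n-\sum f_r\otimes f^r$, we obtain
$$\sum_\alpha[e_\alpha,\Pi[Z,Le_\alpha]]=\sum_n[E_n,[Z,LE^n]]-\sum_r[f_r,[Z,Lf^r]]-\mathcal C_{\mathfrak k}\Pi L^*Z. \tag{8}$$
For $L=1$ the left side is $NZ$. Hence $\Pi N=\Pi(\mathcal C-2\mathcal C_{\mathfrak k})$.

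Now let $H$ have fibre type, and take $L=A$. The tensor $\sum E_n\otimes AE^n$ is $K$-fixed and lies in $\Lambda^2\mathfrak l$. So the first sum on the right of (8) equals $-\frac12\big[\sum_n[E_n,AE^n],Z\big]$, which vanishes by (7). Since $Af^r=-qf^r$ and $[Z,qX]=q[Z,X]$, the remaining terms equal $\mathcal C_{\mathfrak k}qZ+\mathcal C_{\mathfrak k}\Pi AZ$.

On substituting in (5), the terms with $\mathcal C_{\mathfrak k}$ cancel:
$$S_H=\Pi\,\mathcal C(q+A)|_{\mathfrak p}.$$
Let $\bar{\mathcal C}=\Pi\mathcal C|_{\mathfrak p}$ and $\bar q=\Pi q|_{\mathfrak p}$. These operators represent $\kappa|_{\mathfrak p}$ and $Q|_{\mathfrak p}$ with respect to $g$. Using $\mathcal Cq=q\mathcal C$ and $P=1-\Pi$, we get
$$S_H-S_H^*=\Pi(\mathcal CA+A\mathcal C)|_{\mathfrak p}=\bar{\mathcal C}\Omega+\Omega\bar{\mathcal C}-[\bar{\mathcal C},\bar q]. \tag{9}$$
With $\Omega=0$, this shows that $H_Q$ is harmonic exactly when $[\bar{\mathcal C},\bar q]=0$.

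Since $\bar{\mathcal C}$ is positive definite, the equation $\bar{\mathcal C}\Omega+\Omega\bar{\mathcal C}=[\bar{\mathcal C},\bar q]$ has a unique solution. In an eigenbasis of $\bar{\mathcal C}$ it is the stated $\omega_Q$, and it is equivariant by uniqueness. Both $\bar{\mathcal C}$ and $\bar q$ preserve (1) and are scalar on each $\mathfrak p_i$, so $\omega_Q\in(\Lambda^2\mathfrak f^*)^K$. Thus (9) applies, and $H_Q+d\omega_Q$ is harmonic. ∎

For a simple ideal $\mathfrak h$ of $\mathfrak k$, put $I_{\mathfrak h}=\{i:\pi_i\mathfrak h\ne0\}$. Identify $\bigoplus_i\pi_i\mathfrak h$ with $\mathfrak h\otimes\mathbb R^{I_{\mathfrak h}}$ by $X\otimes u=\sum u_iX_i$. Then $\mathfrak h=\mathfrak h\otimes\mathbf 1$ and $[X\otimes u,Y\otimes v]=[X,Y]\otimes uv$, where vectors are multiplied coordinatewise. The isotypic decomposition of the $K$-module $\mathfrak l$ is
$$\mathfrak l=\mathfrak z\oplus\bigoplus_{\mathfrak h}\mathfrak h\otimes\mathbb R^{I_{\mathfrak h}}, \tag{10}$$
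where $\mathfrak z$ is the centre of $\mathfrak l$. In the aligned case we likewise have $\mathfrak l=\mathfrak k\otimes\mathbb R^s$.

**Corollary 3.** *Let $g=b|_{\mathfrak p}$ be normal.*

1. *If $K$ is semisimple, then $H_Q$ is harmonic if and only if, for each simple ideal $\mathfrak h$, the points $(z_i,y_i)\in\mathbb R^2$ with $i\in I_{\mathfrak h}$ are collinear.*
2. *If $M$ is aligned, then $H_Q$ is harmonic if and only if all $s$ points $(z_i,y_i)$ are collinear.*

*Proof.* We have $[\bar{\mathcal C},\bar q]=\Pi(qP\mathcal C-\mathcal CPq)|_{\mathfrak p}$. On each tensor product above, $P$ acts on the second factor as the orthogonal projection onto $\mathbb R\mathbf 1$. So the commutator vanishes there exactly when $\Pi\mathcal C\mathbf 1\wedge\Pi q\mathbf 1=0$. This says that $\mathbf 1$, $(1/z_i)$ and $(y_i/z_i)$ are linearly dependent. Multiplying the $i$-th coordinates by $z_i$ gives the claim. ∎

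This resembles the Fan–Pall theorem on normal compressions of normal matrices [FP]. Part 2 recovers the results of [LW1] on normal metrics without their second hypothesis.

Non-aligned spaces behave differently. Embed $SU(2)^2$ in $SU(4)^4$ by standard blocks, with index sets $\{1,2,3\}$ and $\{2,3,4\}$. Then $\mathcal Q$ is given by $y_1=y_4=-y_2-y_3$, so $b_3(M)=2$. If $z_2\ne z_3$ and $z_1\ne z_4$, collinearity forces $y=0$. For these normal metrics no nonzero $H_Q$ is harmonic.

## 4. Split metrics

Let $g$ be split. Define $\gamma_i$ and $N_i$ as in (2), using only a $g$-orthonormal basis of $\mathfrak p_i$. Call $g$ **tame** if $N_i\gamma_i=\gamma_iN_i$ for all $i$. This places no condition on $g|_{\mathfrak f}$. The $i$-th condition holds in each of the following cases.

* **$g=x_ib$ on $\mathfrak p_i$.** Let $\kappa_{\mathfrak l_i}$ be minus the Killing form of $\mathfrak l_i$. For $U\in\mathfrak l_i$ and $V\in\mathfrak g_i$, taking the trace of $\operatorname{ad}U\operatorname{ad}V$ over $\mathfrak p_i$ gives
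$$b(N_iU,V)=x_i^{-2}\big(\kappa_i(U,V)-\kappa_{\mathfrak l_i}(U,V_{\mathfrak l_i})\big). \tag{11}$$
So $N_i$ preserves $\mathfrak l_i$ and $\mathfrak p_i$.
* **$[\mathfrak p_i,\mathfrak p_i]\subset\mathfrak l_i$.** Both products are zero.
* **$\mathfrak p_i$ is multiplicity free and shares no irreducible summand with $\mathfrak l_i$.** This follows from Schur's lemma.

Fix a simple ideal $\mathfrak h$ of $\mathfrak k$, let $\kappa_{\mathfrak h}$ be minus its Killing form, and put $I=I_{\mathfrak h}$. Every invariant bilinear form on $\mathfrak h$ is a multiple of $\kappa_{\mathfrak h}$. For $i,j\in I$ we may therefore define $n_i$, $\mu_i$ and $a_{ij}$ by requiring, for $X,Y\in\mathfrak h$,
$$\kappa_i(X_i,Y_i)=n_i\kappa_{\mathfrak h}(X,Y),\qquad b(N_iX_i,Y_i)=\mu_i(n_iz_i)^2\kappa_{\mathfrak h}(X,Y),\qquad b(AX_i,Y_j)=a_{ij}\kappa_{\mathfrak h}(X,Y).$$
The conditions $A^*=-A$ and $J\mathfrak k=0$ become
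$$a_{ij}=-a_{ji},\qquad\sum_ja_{ij}=n_iy_i. \tag{12}$$
Thus $a$ is a flow on the complete graph on $I$ with prescribed sources. For $H_Q$ itself, $PX_i=n_iz_iX/\sum_r n_rz_r$ gives
$$a_{ij}=\frac{n_in_j(y_iz_j-z_iy_j)}{\sum_r n_rz_r}. \tag{13}$$

On $\mathfrak h\otimes(\mathbb R^I/\mathbb R\mathbf 1)\subset\mathfrak l/\mathfrak k$, the metric is $\kappa_{\mathfrak h}\otimes h$ for some inner product $h$. Let $v_{ij}$ be the covector $u\mapsto u_i-u_j$, and let $\langle\cdot,\cdot\rangle$ be the inner product dual to $h$. Finally, let $N_0$ be the compression of $\sum N_i$ to $\mathfrak z$.

If $g=x_ib$ on $\mathfrak p_i$, then (11) gives
$$\mu_i=\frac{n_i-1}{(n_iz_ix_i)^2},\qquad N_0=\frac1{z_ix_i^2}\ \text{ on }\mathfrak z\cap\mathfrak g_i .$$

**Theorem B.** *Let $g$ be a split metric on any $G/K$, and let $Q\in\mathcal Q$.*

**(a)** *A form $H=H_Q+d\omega$ of fibre type, in particular $H_Q$, is harmonic if and only if the following three conditions hold.*

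**(B)** *For all $i$, all $Z\in\mathfrak p_i$ and all $X\in\mathfrak p_i\oplus\mathfrak f$,*
$$g(\Pi N_iJZ,X)=g(Z,\Pi N_iJX).$$

**(Z)** *The operator $\Pi N_0J\gamma$ is symmetric on $\mathfrak f\cap\mathfrak z$.*

**(T)** *For every simple ideal $\mathfrak h$ and all distinct $i,j,k\in I_{\mathfrak h}$,*
$$\sum_{{\rm cyc}(i,j,k)}\mu_i\sum_ra_{ir}\langle v_{ir},v_{jk}\rangle=\sum_{r<t}a_{rt}\langle v_{rt},v_{ij}\rangle\langle v_{rt},v_{jk}\rangle\langle v_{rt},v_{ki}\rangle .$$

**(b)** *If $g$ is tame, then (B) holds automatically. The linear equations (Z) and (T) then have exactly one solution $\omega\in(\Lambda^2\mathfrak f^*)^K$, and $H_Q+d\omega$ is the harmonic representative of $[H_Q]$.*

For each $\mathfrak h$, the system (T) has only $\binom{|I_{\mathfrak h}|-1}{2}$ free unknowns, whatever the dimension of $M$. If $\bigoplus\mathfrak p_i$ is multiplicity free and shares no irreducible summand with $\mathfrak k$, then every invariant metric is split and tame. On such spaces Theorem B determines **all harmonic 3-forms of all invariant metrics**.

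*Proof.* By (4), for $X,Y\in\mathfrak p_i$ we have
$$H(X,Y,\cdot)=b([X,Y],J\,\cdot).$$
Also $H(\mathfrak p_i,\mathfrak p_j,\cdot)=0$ for $i\ne j$, and $H(\mathfrak f,\mathfrak f,\mathfrak p_i)=0$.

*Components involving some $\mathfrak p_i$.* Let $(U_\alpha)$ be a $g$-orthonormal basis of $\mathfrak f$. For $Z\in\mathfrak p_i$ and $U\in\mathfrak f$, the identities above give
$$S_HZ=\Pi N_iJZ-2\sum_\alpha\operatorname{ad}(U_\alpha)\operatorname{ad}(JU_\alpha)\gamma Z,\qquad S_HU\in\sum_j\Pi N_jJU+\mathfrak f .$$
Here we used that each element of $\mathfrak l$ acts on $\mathfrak p_i$ as some element of $\mathfrak k$ does. Its action is therefore $g$-skew and commutes with $\gamma$.

By (7), $\sum[U_\alpha,JU_\alpha]=0$. Hence the second term of $S_HZ$ defines a $g$-self-adjoint operator on $\mathfrak p_i$. Since $\Pi\mathfrak g_j\subset\mathfrak p_j\oplus\mathfrak f$, the operator $S_H$ is $g$-self-adjoint exactly when (B) holds and its compression to $\mathfrak f$ is $g$-self-adjoint.

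By (3), the latter condition means
$$\langle H,d\omega'\rangle=0\quad\text{for all }\omega'\in(\Lambda^2\mathfrak f^*)^K. \tag{14}$$
It can be checked separately on each isotypic component in (10).

*The centre.* If $U\in\mathfrak f\cap\mathfrak z$, then $U$ and $JU$ are central in $\mathfrak l$. So $H(\mathfrak f,\mathfrak f,U)=0$ by (4). The compression of $S_H$ to $\mathfrak f\cap\mathfrak z$ is therefore $\Pi N_0J$, which gives (Z).

*A simple ideal $\mathfrak h$.* For $X,Y\in\mathfrak p_i$, write the component of $[X,Y]$ in $\pi_i\mathfrak h$ as $\pi_i\theta(X,Y)$, with $\theta(X,Y)\in\mathfrak h$. By (12),
$$H(X,Y,Z\otimes u)=\kappa_{\mathfrak h}(\theta(X,Y),Z)\,F_i(u),\qquad F_i=\sum_ra_{ir}v_{ir}.$$
For $X,Y,Z\in\mathfrak h$, (4) gives
$$H(X\otimes u,Y\otimes u',Z\otimes u'')=\kappa_{\mathfrak h}([X,Y],Z)\,T(u,u',u''),$$
where $T$ is symmetric. By (12),
$$T(u,u,u)=\sum_in_iy_iu_i^3-3\sum_{i,j}a_{ij}u_i^2u_j=\sum_{r<t}a_{rt}(u_r-u_t)^3 .$$
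Thus $T=\sum_{r<t}a_{rt}v_{rt}^{\otimes3}$.

Let $\omega'$ be supported on the component belonging to $\mathfrak h$. Then $d\omega'$ has only these two kinds of components. They are given by the same formulas, for a flow $a'$ with zero sources.

The squared $\kappa_{\mathfrak h}$-norm of $\kappa_{\mathfrak h}([\cdot,\cdot],\cdot)$ is $\dim\mathfrak h$. Over an orthonormal basis of $\mathfrak p_i$, the definition of $\mu_i$ gives $\sum|\theta(e_\alpha,e_\beta)|^2=\mu_i\dim\mathfrak h$. Hence
$$\langle H,d\omega'\rangle=\dim\mathfrak h\,\Big(3\sum_i\mu_i\langle F_i,F_i'\rangle+\langle T,T'\rangle\Big).$$
Flows with zero sources are spanned by the triangles $a'_{ij}=a'_{jk}=a'_{ki}=1$. For such a triangle, $F'_i=-v_{jk}$ and cyclically, the other $F'_r$ vanish, and $T'=v_{ij}^{\otimes3}+v_{jk}^{\otimes3}+v_{ki}^{\otimes3}$. Since $x^3+y^3+z^3=3xyz$ whenever $x+y+z=0$, condition (14) becomes (T). This proves (a).

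*Proof of (b).* If $g$ is tame, then $N_i$ preserves $\mathfrak l_i$ and $\mathfrak p_i$, and it is $g$-self-adjoint on $\mathfrak p_i$. The operator $J$ preserves $\mathfrak l$ and is scalar on $\mathfrak p_i$. So (B) holds.

Equations (14) characterize the minimizers of $|H_Q+d\omega|^2$ over $\omega\in(\Lambda^2\mathfrak f^*)^K$, so they have a solution. For uniqueness, suppose $d\omega=0$. Since $\mathfrak g$ is semisimple, $\omega=b(V,[\cdot,\cdot])$ on $\mathfrak g$ for some $V$. From $\omega(\mathfrak k,\cdot)=0$ we get $[V,\mathfrak k]=0$, and hence $[V,\mathfrak l]=0$. Thus $\omega(\mathfrak f,\cdot)=0$, so $\omega=0$. ∎

**Remark.** Suppose that $h$ is the quotient of the diagonal inner product $\sum u_i^2/r_i$. Then (T) is Kirchhoff's voltage law $\sum_{\rm cyc}R_{ij}a_{ij}=0$, with resistances
$$R_{ij}=r_ir_j(\rho_i+\rho_j),\qquad \rho_i=r_i+\mu_i/r_i .$$
For the normal metric, $r_i=1/(n_iz_i)$ and $\rho_i=1/z_i$. Inserting (13) then gives a second proof of Corollary 3(1).

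## 5. Diagonal metrics on aligned spaces

Let $M$ be aligned. On $\mathfrak l=\mathfrak k\otimes\mathbb R^s$ we have $b=\kappa\otimes(\cdot,\cdot)$, where $(u,v)=\sum m_iu_iv_i$ and $m_i=z_i/c_i$. Rescale $b$ so that $\sum m_i=1$. Then $\mathfrak f=\mathfrak k\otimes W$ with $W=\mathbf 1^\perp$, and $q$ acts on $\mathfrak l$ as multiplication by the vector $q=(y_i/z_i)\in W$.

For $1\le j<s$, let $\eta_j=(1,\dots,1,*,0,\dots,0)$, with $j$ ones and with $*$ determined by $\eta_j\in W$. These vectors form an orthogonal basis of $W$, and $\eta_j\eta_k=\eta_j$ for $j<k$. The **diagonal** metrics of [LW1] are the orthogonal sums of $x_ib$ on $\mathfrak p_i$ and $x_{s+j}b$ on $\mathfrak k\otimes\eta_j$. Put
$$\gamma_j=\frac1{x_{s+j}},\qquad \epsilon_j=\frac1{|\eta_j|},\qquad \xi_j=\epsilon_j\eta_j,\qquad C_j=(q,\eta_j),\qquad t_j=\gamma_j^2+\sum_{j<r<s}\epsilon_r^2(\gamma_j-\gamma_r)^2 .$$
In this section $\gamma_j$ always denotes this number.

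Let $\mathfrak h$ be a simple ideal of $\mathfrak k$, or the centre of $\mathfrak k$ if that is nonzero. Define $\lambda\ge0$ by $\kappa_{\mathfrak h}=\lambda\kappa|_{\mathfrak h}$, and set
$$\nu_i=\frac{1-\lambda c_i}{z_ix_i^2},\qquad \phi=\nu+\lambda\sum_r\gamma_r^2\xi_r^2\in\mathbb R^s,\qquad w_j=(\phi,\eta_j).$$

**Corollary C.** *On any aligned space, $H_Q$ is harmonic for a diagonal metric if and only if, for every such $\mathfrak h$ and all $1\le j<k<s$,*
$$\gamma_j\big(w_k+2\lambda(\gamma_j^2-\gamma_k^2)\big)C_j-\gamma_kw_jC_k=(\gamma_k-\gamma_j)(\phi q,\eta_j)+\lambda(\gamma_jt_k-\gamma_kt_j)C_j. \tag{15}$$

*Proof.* The metric is tame. By the proof of Theorem B, it suffices to test the symmetry of (6) on each $\mathfrak h\otimes W$. On $\mathfrak h\otimes\mathbb R^s$ all the operators act on the second factor. The operator $D$ is multiplication by $\lambda\sum_r\gamma_r(q,\xi_r)\xi_r$. By (2) and (11),
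$$Nu=\nu u+\lambda\sum_{r,t}\gamma_r\gamma_t(\xi_r\xi_t,u)\,\xi_r\xi_t .$$
In particular $N\mathbf 1=\phi$.

We claim that $N\xi_j=\phi\xi_j-\lambda t_j\xi_j$. The terms with $r\ne t$ contribute $2\lambda\gamma_j\sum_{r>j}\gamma_r\epsilon_r^2\,\xi_j$. For the others, use
$$\xi_j^2=\mathbf 1+(\xi_j^2,\xi_j)\xi_j+\sum_{r>j}\epsilon_r\xi_r .$$
The difference $(\xi_r^2,\xi_j)\xi_r^2-\xi_r^2\xi_j$ is then $0$ for $r<j$, is $-(1+\sum_{t>j}\epsilon_t^2)\xi_j$ for $r=j$, and is $-\epsilon_r^2\xi_j$ for $r>j$. Summing proves the claim.

Let $L$ be the operator (6). For $j<k$ we obtain
$$(L\eta_j,\eta_k)=\gamma_j\big[(\phi q,\eta_j)-\lambda t_kC_j+w_kC_j+2\lambda\gamma_j^2C_j\big],$$
$$(L\eta_k,\eta_j)=\gamma_k\big[(\phi q,\eta_j)-\lambda t_jC_j+w_jC_k+2\lambda\gamma_j\gamma_kC_j\big].$$
Equating these gives (15). ∎

For $s=2$ there are no equations. So [LW2, Prop. 2.3], the harmonicity of $H_Q$ for all diagonal metrics when $s=2$, holds without its assumption on the isotropy representation.

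### Comparison with [LW1]

The quantity called $a_jA_j+b_j$ in [LW1] equals $\sum_{\mathfrak h}(\dim\mathfrak h)\,w_j$. Their criterion therefore says that the *left* sides of (15), summed with weights $\dim\mathfrak h$, vanish.

The discrepancy has two sources in the proof of [LW1, Prop. 7.3]. The form $Q([\cdot,\cdot],\cdot)|_{\mathfrak p}$ is discarded because it is coclosed for the normal metric, but it need not be coclosed for $g$. Also, the test 2-forms use the same matrix on all ideals of $\mathfrak k$.

**Counterexample.** Take $M=SU(2)^3/\Delta U(1)$, $b=\kappa$, $x_1=x_2=x_3=1$ and $y=(1,-1,0)$. All hypotheses of [LW1, Theorem 1.1] hold, and $w_1=w_2=0$. That theorem thus asserts that $H_Q$ is harmonic for all $x_4,x_5$, whereas (15) requires $x_4=x_5$.

Here is a direct check. Let $\theta_i$ be the coordinates on $\mathfrak l=\mathbb R^3$, regarded as left-invariant 1-forms. Put $u=\theta_1-\theta_2$ and $v=\theta_1+\theta_2-2\theta_3$. Then $H_Q$ is a nonzero multiple of
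$$d\theta_1\wedge(5u+v)+d\theta_2\wedge(5u-v)+2\,d\theta_3\wedge u,$$
while
$$d(u\wedge v)=d\theta_1\wedge(v-u)-d\theta_2\wedge(u+v)+2\,d\theta_3\wedge u .$$
The forms $d\theta_i\in\Lambda^2\mathfrak p_i^*$ are orthogonal and have equal norms. Also $u\perp v$, with $|u|^2=2/x_4$ and $|v|^2=6/x_5$ up to a common factor. So $\langle H_Q,d(u\wedge v)\rangle$ is a nonzero multiple of
$$2|v|^2-6|u|^2=12\,(1/x_5-1/x_4).$$

### Diagonal metrics do not exhaust the invariant metrics

Remark 7.10 of [LW1] asks whether, as $b$ varies, the diagonal metrics give all invariant metrics. The question is posed when $K$ is simple or a circle and the $\mathfrak p_i$ are irreducible and inequivalent. The answer is no, on every aligned space with $s\ge3$ and $\mathfrak k\neq0$.

Indeed, for $0\ne X\in\mathfrak k$ we have $\Pi X_s\in\mathfrak k\otimes\eta_{s-1}$. So every diagonal metric, for every $b$, satisfies
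$$g(X_i+\mathfrak k,\,X_s+\mathfrak k)=-x_{2s-1}m_im_s\,\kappa(X,X)\ne0\qquad(i<s).$$
A split metric given by $\kappa\otimes\sum_{i<s}(u_i-u_{i+1})^2$ on $\mathfrak l/\mathfrak k$ violates this for $i=1$. For $s\ge4$, adding the term $(u_s-u_1)^2$ gives a metric that is not diagonal for any ordering of the factors.

## 6. Metrics for which every $H_Q$ is harmonic

### Toral isotropy

Keep the notation of §5, with $K$ a nontrivial torus, so that $\nu_i=1/(z_ix_i^2)$. Consider a partition $\{1,\dots,s\}=I'\sqcup I''$ into nonempty sets, and put $m'=\sum_{I'}m_i$ and $m''=1-m'$. It gives an orthogonal decomposition
$$W=W'\oplus W''\oplus\mathbb Ru_0 .$$
Here $W'$ and $W''$ consist of the vectors of $W$ supported on $I'$ and $I''$. The vector $u_0$ equals $m''$ on $I'$ and $-m'$ on $I''$.

**Theorem D.** *Let $M$ be aligned, with $K$ a nontrivial torus and $s\ge4$. Let $g$ be split, equal to $x_ib$ on $\mathfrak p_i$ and to an arbitrary inner product $h$ on $\mathfrak k\otimes W$. Every $H_Q$ is harmonic if and only if there is a partition as above such that:*

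* *$\nu$ has constant values $\nu'$ on $I'$ and $\nu''$ on $I''$, possibly equal;*
* *$h=\beta\otimes h_0$ for an inner product $\beta$ on $\mathfrak k$, where*
$$h_0=\Big(1+m'\big(1-\tfrac{\nu''}{\nu'}\big)\Big)(\cdot,\cdot)|_{W'}\ \oplus\ \Big(1+m''\big(1-\tfrac{\nu'}{\nu''}\big)\Big)(\cdot,\cdot)|_{W''}\ \oplus\ (\cdot,\cdot)|_{\mathbb Ru_0}.$$

For fixed $b$, the diagonal metrics with this property thus depend on at most three parameters, rather than the $s$ parameters stated in [LW1, Cor. 7.12].

*Proof.* By Theorem B, every $H_Q$ is harmonic exactly when $\Pi\nu(1+P)q$ is $h$-self-adjoint for every $q\in W$.

*Necessity.* Let $e^i:\mathfrak f\to\mathfrak k$ be the $i$-th coordinate. For $L_i\in\operatorname{End}\mathfrak k$, we have $\sum m_iL_ie^i=0$ exactly when all the $L_i$ are equal.

Define $h_i:\mathfrak f\to\mathfrak k$ by $h(\Pi X_i,V)=m_i\kappa(X,h_iV)$, so that $\sum m_ih_i=0$. Put $w=\sum m_i\nu_ih_i$. Then
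$$h(\Pi\nu(1+P)qU,V)=\sum_im_iq_i\,\kappa\big(e^iU,(\nu_ih_i+w)V\big).$$
Hence the bilinear forms $\kappa(e^i\cdot,(\nu_ih_i+w)\cdot)$ all have the same skew part $\tau$. This $\tau$ restricts to zero on each $\ker e^i$, and it lies in
$$(\Lambda^2\mathfrak k^*\otimes S^2W^*)\oplus(S^2\mathfrak k^*\otimes\Lambda^2W^*).$$
A quadratic form or a 2-form that vanishes on three hyperplanes with independent equations is zero. As $s\ge4$, any three coordinates are independent on $W$. So $\tau=0$.

Since $e^i$ is onto, it follows that $\nu_ih_i+w=T_ie^i$ for some symmetric $T_i\in\operatorname{End}\mathfrak k$. With $\rho=\sum m_ie^i/\nu_i$, we get
$$h=\sum_i\frac{m_i}{\nu_i}\kappa(e^i\cdot,T_ie^i\cdot)-\kappa(\rho\,\cdot,w\,\cdot). \tag{16}$$

If $\nu$ is constant, then $w=0$, and $\sum m_ih_i=0$ makes all the $T_i$ equal. This is the case $\nu'=\nu''$.

Otherwise $\rho$ is onto, and the symmetry of (16) gives $w=T\rho$ with $T$ symmetric. Put $R=\sum m_i/\nu_i$. The identities $w=\sum m_i\nu_ih_i$ and $\sum m_ih_i=0$ now give
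$$T_i=2T/\nu_i+L_0=RT+\nu_iL_1,$$
with $L_0,L_1$ independent of $i$. So each $\nu_i$ satisfies
$$L_1\nu_i^2+(RT-L_0)\nu_i-2T=0 .$$
Three distinct values would force $L_1=T=0$, and hence $h=0$. So there are exactly two values $\nu',\nu''$, and $2T=-\nu'\nu''L_1$. Then (16) is the tensor product of $\kappa(L_1\cdot,\cdot)$ with the quadratic form
$$(u,u)-\frac{\nu'\nu''}2\Big(R\sum_i\frac{m_iu_i^2}{\nu_i}-\Big(\sum_i\frac{m_iu_i}{\nu_i}\Big)^2\Big).$$
Evaluating on $W'\oplus W''\oplus\mathbb Ru_0$ shows that this form is $h_0/2$.

*Sufficiency.* We must show that
$$\Psi(q,u,v)=h_0\big(\Pi(\nu qu+(q,u)\nu),\,v\big)$$
is totally symmetric on $W$. It is symmetric in $q,u$, and it is totally symmetric on each of the three summands. The only nonzero mixed components have one argument $u_0$ and the other two both in $W'$ or both in $W''$. For $u,v\in W'$,
$$\Psi(u,v,u_0)=m''\big(\nu'+m'(\nu'-\nu'')\big)(u,v)=\Psi(u,u_0,v).$$
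The case of $W''$ is the same. ∎

### Trivial isotropy

For $K=\{1\}$, the $H_Q$ are the Cartan forms $Q([\cdot,\cdot],\cdot)$. The criterion in [LW1, Cor. 3.5] assumes that the simple ideals are $g$-orthogonal. Proposition 2 shows that this is forced when all Cartan forms are harmonic.

**Theorem E.** *Let $g$ be any left-invariant metric on $G$. All Cartan forms are harmonic if and only if the $\mathfrak g_i$ are mutually $g$-orthogonal and the Cartan form of each $\mathfrak g_i$ is harmonic for $g|_{\mathfrak g_i}$.*

*Proof.* If the ideals are orthogonal, the metric is locally a product and the equivalence is clear. It remains to prove orthogonality when all Cartan forms are harmonic.

By (6), $N\pi_i\gamma=\gamma\pi_iN$ for all $i$. Summing over $i$ gives $N\gamma=\gamma N$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, the operator $N$ is positive definite. So $R=\gamma^{-1}N$ is symmetric and positive definite, and it commutes with $\gamma$ and with every $\pi_i$.

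Identify $\mathfrak g^*$ with $\mathfrak g$ using $b$, so that the dual metric is $g^*=b(\gamma\cdot,\cdot)$. Fix $i\ne j$. Let $\rho<1$ be the maximum of $g^*(X,Y)$ over $g^*$-unit vectors $X\in\mathfrak g_i$ and $Y\in\mathfrak g_j$, and suppose $\rho>0$.

The eigenspaces of $R$ are $g^*$-orthogonal and are preserved by $\pi_i$ and $\pi_j$. So the maximum is attained with $X$ and $Y$ in a single eigenspace, with eigenvalue $r>0$. By (2), the tensors
$$\hat X=b([\cdot,\cdot],X)\in\mathfrak g_i\otimes\mathfrak g_i,\qquad \hat Y=b([\cdot,\cdot],Y)\in\mathfrak g_j\otimes\mathfrak g_j$$
satisfy $|\hat X|^2=|\hat Y|^2=r$ and $\langle\hat X,\hat Y\rangle=b(NX,Y)=r\rho$.

The $g^*$-orthogonal projection $\mathfrak g_i\to\mathfrak g_j$ has norm $\rho$, so its tensor square has norm $\rho^2$. Hence $r\rho\le r\rho^2$, which contradicts $0<\rho<1$. Thus $\gamma$ preserves each $\mathfrak g_i$, and the ideals are $g$-orthogonal. ∎

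For example, on $SU(2)^s$ all Cartan forms are harmonic exactly for the product left-invariant metrics, since on each factor the Cartan form is a volume form.
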